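# Minimal injective resolutions of $BG$ for arbitrary algebraic groups

Claude

*Autonomous unpublished manuscript*

Let $G$ be an algebraic group over a field $k$ of characteristic zero, $\mathfrak g$ its Lie algebra and $BG$ its nerve. Maps from a simplicial set $S$ to $BG$ are flat $G$-connections on $S$, and the scheme they form is usually singular. For complex reductive $G$, Kapranov [Ka, Theorem 1.7] replaced $BG$ by a quasi-isomorphic simplicial dg-manifold $RBG$ which is injective and carries an action of gauge transformations. From $\underline{\rm Hom}(S,RBG)$ he obtained the derived moduli space of local systems. His construction puts no bound on the number of generators, and determines $RBG$ only up to quasi-isomorphism. For $G=GL(r)$ he used matrix multiplication to write down a resolution with one copy of $\mathfrak g$ for each simplex of dimension at least 2.

We prove that a gauge-equivariant resolution of this size exists for **every** algebraic group, whether or not it is reductive, connected or affine. Its size is the least possible, and it is unique up to **isomorphism** near $BG$ (Theorem 2.2). The resulting moduli space has finitely many generators, and its tangent complex is the simplicial cochain complex itself (Theorem 3.2).

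Our resolution lives on a Zariski open set of connections, while Kapranov's lives on the space of all connections. For every affine $G$ we obtain a resolution of his kind at the cost of two more scalar generators per triangle. For a nontrivial connected reductive group over an algebraically closed field, these two are necessary exactly when the group is semisimple (Theorem 2.3).

Since [Ka], derived moduli of local systems have been constructed for general groups as derived stacks [TV], [Pr], and for affine groups by means of simplicial algebras [BRY]. These constructions bypass the resolution of $BG$ by dg-manifolds. The closest precedent for our theorem is its formal analogue, due to Buijs, Félix, Murillo and Tanré [BFMT]. Extending [LS], they construct complete dg Lie algebras with one generator per simplex and prove them unique; see also [Mn], [CMR]. Their differentials are infinite series in the logarithms of the edge variables. Our induction over horns is modelled on theirs.

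To make that induction algebraic one needs a substitute for the logarithm, and an equivariant Poincaré lemma for it. For reductive $G$, equivariant maps $G\to\mathfrak g$ étale at the identity are well known [KM], [KV], [LPR], and invariants are exact. For connected linear groups, dominant equivariant maps were found in [LPR, Theorem 10.2]. In §1 we supply both the logarithm and the lemma for all algebraic groups. The comparison of the unipotent and nilpotent loci used there is a variant of one appearing in [Ch], [LNY].

Our differential is constructed recursively, and we give no closed formula for it. We also do not classify the nonreductive or disconnected groups for which the two extra generators can be omitted.

## §1. Logarithms on algebraic groups.

**(1.1) Pure morphisms.** All dg-algebras are commutative and lie in degrees $\le0$, with differential of degree $+1$. A $G$-module is a union of finite-dimensional algebraic representations. A *pointed $G$-algebra* is a dg-algebra in $G$-modules with an invariant augmentation to $k$.

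**(1.1.1) Definition.** A morphism $M\to M'$ of complexes of $G$-modules is *pure* if $(M\otimes W)^G\to(M'\otimes W)^G$ is a quasi-isomorphism for every $G$-module $W$. A pointed $G$-algebra is *pure* if its augmentation is.

Taking $W=k[G]$ shows that a pure morphism is a quasi-isomorphism. The converse holds when $G$ is reductive. Equivariant homotopy equivalences are pure. In particular, the free algebra ${\rm Sym}(V\oplus dV)$ on a negatively graded $G$-module $V$ and its differentials is pure.

Let $M$ be an equivariant dg-module over $A$, let $R\to(A^0)^G$ be a ring homomorphism, and let $R'$ be a flat $R$-algebra with trivial action. Invariants are the kernel of an $R$-linear map, so
$$H^\bullet\big((M\otimes_RR'\otimes W)^G\big)=H^\bullet\big((M\otimes W)^G\big)\otimes_RR'.\tag{1.1.2}$$

**(1.1.3) Lemma.** *Let $A$ be pure.*

*(a) If $R,R'$ are as above and $k\otimes_RR'=k$, then $A\otimes_RR'$ is pure. In particular, $A_f$ is pure for any invariant $f\in A^0$ of augmentation $1$.*

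*(b) Suppose that $M\cong A\otimes C$ as an equivariant graded module, where $C$ is a $G$-module in degrees $\le0$. Then $M\to k\otimes_AM$ is pure. In particular, a tensor product of pure algebras is pure.*

*Proof:* Part (a) follows from (1.1.2), since $R$ acts on $H^\bullet((A\otimes W)^G)=W^G$ through $k$.

For (b), filter $M$ by the submodules $A\otimes C^{\ge-j}$. For degree reasons these are subcomplexes, and the successive quotients are $A\otimes C^{-j}$ with differential $d_A\otimes1$. The filtration is exhaustive and splits as a filtration of $G$-modules. So it suffices to check purity on the quotients, where it is the purity of $A$ with coefficients $C^{-j}\otimes W$. ∎

**(1.2) Coordinates.** Let $B$ be a pointed $G$-algebra concentrated in degree 0, with augmentation ideal $\mathfrak m$. Suppose that $\mathfrak t=(\mathfrak m/\mathfrak m^2)^*$ is finite-dimensional, and put $\Sigma(B)=1+\mathfrak m^G$. A *coordinate* on $B$ is an element $\phi\in(\mathfrak m\otimes\mathfrak t)^G$ lifting the identity in $\mathfrak t^*\otimes\mathfrak t$. Its Koszul algebra is
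$$K(B,\phi)=B\otimes\Lambda(\mathfrak t^*),\qquad d\xi=\phi,$$
where $\xi$ is the $\mathfrak t$-valued function whose components are the generators of degree $-1$.

We call $B$ *tame* if $K(B,\phi)_f$ is pure for some coordinate $\phi$ and some $f\in\Sigma(B)$. By Lemma 1.1.3, tameness passes to tensor products and to localizations at elements of $\Sigma(B)$.

**(1.2.1) Lemma.** *Suppose that $K(B,\phi)$ is pure and that $\phi'$ is another coordinate. Then $\phi'=a\phi$ for some $a\in(B\otimes{\rm End}\,\mathfrak t)^G$ with $a\equiv1\bmod\mathfrak m$, and $K(B,\phi')_{\det a}$ is pure. Hence, on a tame algebra, any coordinate can serve in the definition of tameness.*

*Proof:* By purity, $\phi'$ is the differential of an invariant element $a\xi$. Reduction modulo $\mathfrak m^2$ gives $a\equiv1$. Once $\det a$ is inverted, the substitution $\xi'=a\xi$ identifies the two Koszul algebras. For the last assertion, apply this to $B_f$. ∎

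The next statement lets us test tameness after completing along a finitely generated algebra of invariants. It does not require $B^G$ to be noetherian.

**(1.2.2) Proposition.** *Let $R$ be a finitely generated $k$-algebra mapping to $B^G$. Let $\mathfrak p\subset R$ be the preimage of $\mathfrak m$, and $\hat R$ the $\mathfrak p$-adic completion. If $B'=B\otimes_R\hat R$ is tame, then so is $B$.*

*Proof:* The algebras $B$ and $B'$ have the same tangent space $\mathfrak t$. A coordinate on $B'$ lies in $(\mathfrak m\otimes\mathfrak t)^G\otimes_R\hat R$. It is therefore congruent, modulo $\mathfrak p$ times this module, to an element $\phi\in(\mathfrak m\otimes\mathfrak t)^G$, and $\phi$ is a coordinate on $B$. Put $K=K(B,\phi)$ and $K'=K(B',\phi)$. By Lemma 1.2.1, $K'_{f'}$ is pure for some $f'\in\Sigma(B')$.

Let $C=H^0(K^G)$, with augmentation ideal $\mathfrak n$. By (1.1.2) we have $(C\otimes_R\hat R)_{f'}=k$, so the augmentation $C\to k$ is flat. The local homomorphism $C_{\mathfrak n}\to k$ is then faithfully flat, hence injective. As $\mathfrak p$ is finitely generated, some $f_1\in\Sigma(B)$ annihilates $\mathfrak pC$. Choose $f_2\in\Sigma(B)$ congruent to $f'$ modulo $\mathfrak p(B')^G$, and put $f=f_1f_2$.

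For any $W$, the space $H=H^\bullet((K_f\otimes W)^G)$ is a $C_f$-module, so $\mathfrak pH=0$. Thus
$$H=H\otimes_R\hat R=H^\bullet((K'_f\otimes W)^G).$$
On this module $f'$ acts as $f_2$, which is invertible. Hence $H=H^\bullet((K'_{ff'}\otimes W)^G)=W^G$, compatibly with the augmentations. So $K_f$ is pure. ∎

**(1.3) Proposition.** *Let $G$ act by group automorphisms on an affine algebraic group $N$. Then $k[N]$, augmented at the identity, is tame.*

*Proof:* The action factors through an affine quotient $G_1$ of $G$. Embed $N\rtimes G_1$ in some $GL(V)$. Let $O=k[{\rm End}\,V]$, with its usual grading and generic matrix $x$. Let $R=O^{GL(V)}=k[c_1,\dots,c_r]$, where the $c_i$ are the coefficients of the characteristic polynomial. Its completion $\hat R$ at $\mathfrak p=(c_1,\dots,c_r)$ is the ring of invariant power series in $x$. We map $R$ to $k[N]^G$ by putting $x=g-1$.

For a nonnegatively graded $R$-module $M$, write $M^\wedge=M\otimes_R\hat R$. The map $M^\wedge\to\prod M_n$ is bijective if $M$ is finitely generated. By passing to unions, it is injective in general. In particular, $O^\wedge$ is a subring of the ring of power series in $x$. We claim that there is an isomorphism of pointed $G$-algebras
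$$k[N]\otimes_R\hat R\;\cong\;k[{\rm Lie}\,N]^\wedge.\tag{1.3.1}$$

Let $\rho$ be a representation of $GL(V)$ of dimension $m$, and put $y=d\rho(x)$. By the Cayley–Hamilton theorem, $y^n=\sum_{j<m}r_{nj}y^j$ with $r_{nj}\in R$ homogeneous of degree $n-j$. So every power series in $y$ belongs to the finite $\hat R$-algebra $\hat R[y]$. Modulo $\mathfrak p$, this algebra is a quotient of $k[t]/(t^m)$, which is generated by $\exp t$. Nakayama's lemma gives
$$\hat R[y]=\hat R[\exp y].\tag{1.3.2}$$

Take first $y=x$. The substitutions $x\mapsto\exp x-1$ and $x\mapsto\log(1+x)$ preserve $\hat R$ and send $O$ into $O^\wedge$. They are therefore mutually inverse equivariant automorphisms of $O^\wedge$. Also $k[GL(V)]\otimes_R\hat R=O^\wedge$ via $g=1+x$, because $\det(1+x)$ is a unit of $\hat R$. Composing, we get an equivariant ring isomorphism
$$k[GL(V)]\otimes_R\hat R\to O^\wedge,\qquad g\mapsto\exp x.$$

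By Chevalley's theorem [Bo, 5.1], we can choose $\rho$ and a line $\ell$ whose stabilizers in $GL(V)$ and in $\mathfrak{gl}(V)$ are $N$ and ${\rm Lie}\,N$. In characteristic zero these are equalities of schemes. Now $\rho(\exp x)=\exp y$. By (1.3.2), over any $O^\wedge$-algebra the line $\ell$ is preserved by $\exp y$ if and only if it is preserved by $y$. So our isomorphism matches the ideals of $N$ and ${\rm Lie}\,N$. This proves (1.3.1).

Let $K=K(k[{\rm Lie}\,N],x)$, and give $x$ and $\xi$ weight 1. The odd derivation $\iota$ with $\iota x=\xi$ and $\iota\xi=0$ satisfies $d\iota+\iota d=w$, where $w$ is multiplication by the weight. Thus $\iota w^{-1}$, extended by zero in weight 0, is an equivariant contraction onto $k$ of the product of the weight spaces.

This contraction preserves the subspace $K^\wedge$. Indeed, for $b\in K$ of weight $q$ and $r=\sum r_n\in\hat R$ we have
$$\iota(rb)=r\,\iota b+\sum_i\frac{\partial r}{\partial c_i}\,\iota(c_i)\,b,\qquad w^{-1}(rb)=\Big(\sum_{n+q>0}\frac{r_n}{n+q}\Big)b.$$
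So $K^\wedge$ is pure, and the algebra (1.3.1) is tame. Now apply Proposition 1.2.2. ∎

**(1.4) Standard neighbourhoods.** We use two structure theorems [Br, Theorems 1 and 2]. First, $G$ has a connected affine normal subgroup $N$ such that $J=G^\circ/N$ is an abelian variety. Second, $G$ has a normal subgroup $Z$, central in $G^\circ$, such that $G/Z$ is affine. The projection $\pi:G^\circ\to J$ maps $Z$ onto $J$, since the cokernel is an affine abelian variety. Conjugation by $G$ acts on $Z$ and on $J$ through the finite group scheme $\Gamma=G/G^\circ$.

Let $U_0=\pi^{-1}(J_0)$, where $J_0$ is a $\Gamma$-stable affine open neighbourhood of $0$ in $J$. If $G$ is affine, we also allow $U_0=G$. In either case $U_0$ is affine and stable under conjugation. A *standard neighbourhood* of the identity $e$ is a set
$$U=\{f\ne0\}\subset U_0,\qquad f\in\Sigma(k[U_0]).$$
The intersection of two standard neighbourhoods is standard. The preimage of one under a homomorphism contains a standard neighbourhood, since a homomorphism induces a map of the abelian varieties.

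Following [KV], we call a coordinate on $k[U]$ a *quasi-logarithm*. It is an equivariant map $\phi:U\to\mathfrak g$ with $\phi(e)=0$ and $d_e\phi=1$.

**(1.5) Theorem.** *For every algebraic group $G$ and every standard neighbourhood $U$, the algebra $k[U]$ is tame. Thus $U$ has a quasi-logarithm, and the Koszul algebra of any quasi-logarithm is pure on a smaller standard neighbourhood.*

*Proof:* It is enough to treat $U=U_0$. If $U_0=G$, this is Proposition 1.3.

Otherwise put $R=k[J_0]^\Gamma$. The point $0$ is alone in its fibre over ${\rm Spec}\,R$, so $k[J_0]\otimes_R\hat R$ is the completed local ring $\hat{\mathcal O}$ of $J$ at $0$. Choose a $\Gamma$-equivariant linear section of ${\rm Lie}\,Z\to{\rm Lie}\,J$. The formal exponential maps turn it into an equivariant morphism $s:{\rm Spec}\,\hat{\mathcal O}\to Z$ over $J$. The map $(n,j)\mapsto n\,s(j)$ trivializes the $N$-torsor $\pi$ over ${\rm Spec}\,\hat{\mathcal O}$, compatibly with conjugation. Therefore
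$$k[U_0]\otimes_R\hat R\cong k[N]\otimes\hat{\mathcal O}.$$

The first factor is tame by Proposition 1.3. The second is the ring of power series on ${\rm Lie}\,J$, whose Koszul algebra is contracted by $\iota w^{-1}$. So the product is tame, and Proposition 1.2.2 finishes the proof. ∎

For affine groups the localization can be replaced by two generators.

**(1.6) Corollary.** *Let $G$ be affine, let $\phi$ be a quasi-logarithm on $G$, and put $K=K(k[G],\phi)$. There are $f\in\Sigma(k[G])$, $m\ge0$ and $\alpha\in(K^{-1})^G$ such that*
$$K^+=K[\eta,\zeta],\qquad d\eta=1-f,\qquad d\zeta=f^m\eta-\alpha,$$
*is a pure dg-algebra. Here $\eta,\zeta$ are invariant generators of degrees $-1,-2$.*

*Proof:* Choose $f$ so that $K_f$ is pure. Then $1-f$ is the differential of an invariant of $K_f$. Clearing denominators gives $f^m(1-f)=d\alpha$, so $d^2=0$ on $K^+$.

Multiplication by $f$ on $K^+$ is equivariantly homotopic to the identity. By (1.1.2), the map $K^+\to K^+_f$ is pure. Finally, $K^+_f=K_f\otimes k[\zeta,d\zeta]$ is a pure algebra. ∎

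## §2. Minimal resolutions of $BG$.

**(2.1) Cellular resolutions.** Let $S$ be a simplicial set with finitely many nondegenerate simplices. A *connection* on $S$ assigns an element $g_\gamma\in G$ to each edge, with $g_\gamma=e$ if $\gamma$ is degenerate. Its curvature on a triangle $\sigma$ is
$$u_\sigma=g_{\partial_1\sigma}^{-1}\,g_{\partial_0\sigma}\,g_{\partial_2\sigma}.$$
The flat connections form $\underline{\rm Hom}(S,BG)$. The gauge group $G^{S_0}$ acts by $g_{ij}\mapsto h_jg_{ij}h_i^{-1}$. This conjugates $u_\sigma$ by the element at the initial vertex of $\sigma$.

Fix a standard neighbourhood $U$. For each $p\ge2$, fix a graded $G$-module $E_p=\bigoplus_{j\ge1}E_p^j$ with finite-dimensional components. We define a graded manifold $X(S)$ as follows. Its underlying scheme consists of the connections with all $u_\sigma\in U$. For each nondegenerate $p$-simplex $\sigma$, $p\ge2$, we adjoin free generators $(E_p^j)^*$ in degree $-j$, and collect them into an $E_p$-valued function $\xi_\sigma$. For degenerate $\sigma$ we put $\xi_\sigma=0$. The gauge group acts on $\xi_\sigma$ through the initial vertex of $\sigma$.

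The $X_n=X(\Delta[n])$ form a simplicial object $X$, and $X(S)=\underline{\rm Hom}(S,X)$. A function on $X(\Delta[p])$ or $X(\partial\Delta[p])$ is *normalized* if its pullbacks to $X_{p-1}$ by all degeneracies vanish. Gauge-invariant differentials on the $X_n$ which commute with the simplicial operators are given by formulas
$$d\xi_\sigma=\sigma^*F_p.$$
Here $F_p=d\xi_{0\dots p}$ is a gauge-equivariant, normalized, $E_p$-valued function on $X_p$ with $dF_p=0$, and $d$ acts on vector-valued functions componentwise.

A flat connection on $\Delta[p]$ is gauge equivalent to the trivial one, which is degenerate. So $F_p$ vanishes on flat connections with $\xi=0$, and we get an embedding $BG\to X$ of simplicial dg-schemes.

**(2.1.1) Definition.** Such an $X$ is a *cellular resolution of $BG$ over $U$* if each $B_nG\to X_n$ is a quasi-isomorphism. It is *minimal* if $\dim E_p=\dim\mathfrak g$ for all $p\ge2$.

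For $S'\subset S$, the graded manifold $X(S)$ is obtained from an open subset of some $X(S')\times G^m$ by adjoining free generators. So $X(S)\to X(S')$ is smooth, and in this sense $X$ is *injective*. If $U=G$, no open subset has to be taken, and the map is a fibration with fibre $X(S/S')$, as in [Ka, 1.6]. Conversely, the resolutions used in [Ka] are cellular; see (2.4.2). A cellular resolution can be restricted to any smaller standard neighbourhood.

**(2.2) Theorem.** *Let $G$ be any algebraic group over $k$.*

*(a) Over some standard neighbourhood, $BG$ has a cellular resolution $RBG$ in which each $E_p$ is $\mathfrak g$, placed in degree $p-1$.*

*(b) Every cellular resolution has $\dim E_p^{p-1}\ge\dim\mathfrak g$ for all $p\ge2$.*

*(c) Any two minimal resolutions become isomorphic over a smaller standard neighbourhood. The isomorphism is simplicial, gauge-equivariant, and the identity on connections.*

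*(d) Let $\psi:G\to G'$ be a homomorphism and $X'$ a cellular resolution of $BG'$. Over a smaller standard neighbourhood, $B\psi$ extends to an equivariant simplicial morphism $RBG\to X'$. In particular, after such a restriction, $RBG$ maps quasi-isomorphically to any given cellular resolution of $BG$.*

**(2.3) Theorem.** *(a) If $G$ is affine, then $BG$ has a cellular resolution over $U=G$ in which*
$$E_2^1=\mathfrak g\oplus k,\qquad E_2^2=k,\qquad E_p^{p-1}=\mathfrak g\quad(p\ge3),$$
*and all other $E_p^j$ vanish.*

*(b) Let $k$ be algebraically closed, and let $G\ne1$ be connected reductive. A minimal resolution over $U=G$ exists if and only if $G$ is not semisimple. If $G$ is semisimple, every cellular resolution over $U=G$ has $\dim E_2^1>\dim\mathfrak g$ and $E_2^2\ne0$, so the resolution in (a) is the smallest possible.*

The proofs occupy the rest of this section.

**(2.4) Gauge fixing.** Let $Y_n\subset X_n$ be the slice $g_{01}=\dots=g_{0n}=e$. Gauge transformations with $h_0=e$ give an isomorphism
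$$G^n\times Y_n\cong X_n,$$
under which $B_nG$ corresponds to $G^n$ times the trivial connection. On $Y_n$ we have $u_{0ij}=g_{ij}$, so $Y_n$ is affine. Its algebra $A_n$ is a pointed $G$-algebra under the constant gauge transformations, and $A_0=A_1=k$.

Let $W$ be a $G$-module, on which the gauge group acts through the vertex 0. Restriction to the slice identifies gauge-equivariant $W$-valued functions on $X_n$ with $(A_n\otimes W)^G$. For $n\ge3$, let $\dot A_n\subset A_n$ be the subalgebra obtained by omitting $\xi_{0\dots n}$. It plays the same role for $X(\partial\Delta[n])$.

The simplicial operators which fix the vertex 0 preserve the slices. They give equivariant dg-homomorphisms
$$s^i:A_n\to A_{n-1}\quad(0\le i<n),\qquad\delta^i:A_{n-1}\to A_n\quad(1\le i\le n).$$
An equivariant function is normalized exactly when all the $s^i$ kill it. We use the Dold–Kan projector
$$P=(1-\delta^ns^{n-1})\cdots(1-\delta^2s^1)(1-\delta^1s^0).$$

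**(2.4.1) Lemma.** *The operator $P$ commutes with $d$ and $G$, and projects $A_n$ onto $\bigcap\ker s^i$. Moreover, $Pa-a\in\sum_{i\ge1}\delta^i(A_{n-1})$ for all $a$.*

*Proof:* We have $s^i\delta^{i+1}=1$, and $s^j\delta^{i+1}s^i=\delta^is^{i-1}s^j$ for $j<i$. So if $a$ is killed by $s^0,\dots,s^{i-1}$, then $(1-\delta^{i+1}s^i)a$ is killed by $s^0,\dots,s^i$. The other assertions are clear from the formula. ∎

**(2.4.2) Remark.** In [Ka], the algebra of $X_n$ is built from that of $\underline{\rm Hom}(\partial\Delta[n],X)$ by adjoining a negatively graded $G^{n+1}$-module of generators. Any equivariant simplicial resolution of this kind is cellular. Indeed, working by induction on $n$, restrict the generators to the slice and apply $P$, which changes them only by functions on the boundary. Then extend them to $X_n$ so as to be invariant under the gauge transformations with $h_0=e$. The new generators have the properties required in (2.1).

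**(2.5) The induction over horns.** Giving the differential in dimension 2 is the same as giving the pointed $G$-algebra $A_2$. We assume that $A_2$ is pure and is of one of two kinds:

(i) the Koszul algebra $K(k[U],\phi)$ of a quasi-logarithm;

(ii) the algebra $K^+$ of Corollary 1.6, with $U=G$.

In case (ii) we write the generators of a triangle as $\xi_\sigma,\eta_\sigma,\zeta_\sigma$, keeping $\xi_\sigma$ for the $\mathfrak g$-valued part. For $p\ge3$ we take $E_p=\mathfrak g$ in degree $p-1$. Then $F_p$ has degree $2-p$, so it lies in $\dot A_p\otimes\mathfrak g$.

Let $Q_p$ be the quotient of $\dot A_p$ obtained by setting all $g_{ij}=e$ and killing the generators of all faces except $(1\dots p)$. It is freely generated by the closed elements $\xi_{1\dots p}$, together with $\zeta_{123}$ and $d\zeta_{123}$ when $p=3$ in case (ii). Call $F_p$ *admissible* if it is closed, equivariant and normalized, and
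$$F_p\ \text{ maps to }\ \xi_{1\dots p}\ \text{ in }\ Q_p\otimes\mathfrak g.\tag{2.5.1}$$

**(2.5.2) Proposition.** *Let $n\ge3$, and suppose that admissible $F_p$ are given for $3\le p<n$.*

*(a) The morphism $\dot A_n\to Q_n$ is pure.*

*(b) An admissible $F_n$ exists.*

*(c) For every admissible $F_n$, the algebra $A_n$ is pure.*

*Proof:* Let $D\subset\dot A_n$ be generated by the degree 0 part and the generators of the triangles $(0ij)$. With $m=\binom n2$, it is the restriction of $A_2^{\otimes m}$ to the open subset of $U^m$ where $u_{ijl}\in U$ for $1\le i<j<l\le n$. We first check that $D$ is pure.

Write $U=\{f\ne0\}\subset U_0$. If $U_0=G$, the conditions $u_{ijl}\in U_0$ are empty. Otherwise they are pulled back from a $\Gamma$-stable affine open subset of $J_0^m$, and imposing them is a base change from $J_0^m/\Gamma$ to an affine open neighbourhood of the base point. It then remains to invert the invariants $f(u_{ijl})$. By Lemma 1.1.3, $D$ is pure.

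Now go through the subsets $I\subset\{1,\dots,n\}$ with $|I|\ge3$ in order of increasing size. At each step adjoin the generators of the two faces $I$ and $0I$. This gives an increasing chain of dg-algebras starting from $D$. For one step $D'\subset D''$, condition (2.5.1) gives
$$k\otimes_{D'}D''=Q_{|I|}[\xi_{0I}],\qquad d\xi_{0I}=\xi_I.$$
This algebra has the form ${\rm Sym}(V\oplus dV)$. By Lemma 1.1.3(b), purity of $D'$ therefore implies purity of $D''$.

Stopping just before $I=\{1,\dots,n\}$, we obtain a pure algebra $D_{\rm horn}$, and $F_n$ has not been used. The algebra $\dot A_n$ is freely generated over it by the generators of $(1\dots n)$, and $k\otimes_{D_{\rm horn}}\dot A_n=Q_n$. Lemma 1.1.3(b) gives (a). If an admissible $F_n$ is given, we can also take the last step, and this gives (c).

For (b), observe that $\dot A_n\to Q_n$ has an equivariant section as a map of graded spaces. So $(\dot A_n\otimes\mathfrak g)^G\to(Q_n\otimes\mathfrak g)^G$ is a surjective quasi-isomorphism, and hence is surjective on cocycles. Lift $\xi_{1\dots n}$ to an invariant cocycle $F$, and put $F_n=PF$. By Lemma 2.4.1, the difference $F_n-F$ comes from the faces containing 0. It has negative degree, so it vanishes in $Q_n$. Thus $F_n$ is admissible. ∎

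Since $X_n\cong G^n\times{\rm Spec}\,A_n$, the proposition produces a cellular resolution. The neighbourhood $U$ stays the same throughout the induction. Together with Theorem 1.5 and Corollary 1.6, this proves Theorems 2.2(a) and 2.3(a).

**(2.6) Proof of Theorem 2.2(b).** Let $X$ be any cellular resolution, and let $T_p$ be the tangent complex of $X_p$ at the trivial connection. Put $E_1=\mathfrak g$ in degree 0. As a graded $G$-module, $T_p$ is the sum of the $E_{\dim\sigma}$ over the faces $\sigma$ of $\Delta[p]$ of positive dimension. The top summand $E_p=\bigcap_{i\ge0}\ker\partial_i$ is a subcomplex.

Consider the Dold–Kan normalization $L_p=\bigcap_{i\ge1}\ker\partial_i$. For $p\ge2$ only the faces $(0\dots p)$ and $(1\dots p)$ contribute to it, so we have an exact sequence of complexes
$$0\to E_p\to L_p\to E_{p-1}\to0.$$

Quasi-isomorphisms of dg-manifolds induce quasi-isomorphisms of tangent complexes, and $L_p$ is a natural direct summand of $T_p$. The corresponding summand for $BG$ is zero when $p\ge2$. So $L_p$ is acyclic, and by induction
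$$H^\bullet(E_p)\cong\mathfrak g,\ \text{ placed in degree }p-1,\tag{2.6.1}$$
as a $G$-module. This proves (b). ∎

If $X$ is minimal, then $E_p=H^\bullet(E_p)$, and the differential of $L_p$ is an isomorphism $E_{p-1}\to E_p$. Use these isomorphisms to identify all the $E_p$ with $\mathfrak g$. Then $F_2=\phi(u_{012})$ for a quasi-logarithm $\phi$, and all higher $F_p$ are admissible. By Theorem 1.5, every minimal resolution thus falls under case (i) of (2.5) over a smaller neighbourhood.

**(2.7) Proof of Theorem 2.2(c) and (d).** Let $X,X'$ be minimal, with quasi-logarithms $\phi,\phi'$. By Theorem 1.5 and Lemma 1.2.1, we may restrict them to a common $U$ on which $K(k[U],\phi)$ is pure and $\phi'=a\phi$, with $a$ equivariant and invertible and $a(e)=1$.

We construct a morphism $X\to X'$ which is the identity on connections and is given by $\xi'_\sigma=\sigma^*\Psi_p$. The $\Psi_p$ will be equivariant and normalized, of the form
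$$\Psi_2=a(u_{012})\,\xi_{012},\qquad\Psi_p\in\xi_{0\dots p}+(\dot A_p\otimes\mathfrak g)^G\quad(p\ge3).$$

Suppose that $\Psi_q$ is defined for $q<p$, where $p\ge3$. The pullback $\tilde F_p$ of $F'_p$ to $X(\partial\Delta[p])$ is closed, equivariant and normalized. It satisfies (2.5.1), by the form of $\Psi_{p-1}$ and because $a(e)=1$. So $\tilde F_p-F_p$ vanishes in $Q_p\otimes\mathfrak g$. By Proposition 2.5.2(a), it equals $d\theta$ for some $\theta\in(\dot A_p\otimes\mathfrak g)^G$. Put
$$\Psi_p=\xi_{0\dots p}+P\theta.$$
Then $\Psi_p$ is normalized and $d\Psi_p=\tilde F_p$. The resulting substitution is triangular with invertible diagonal, so it is an isomorphism. This proves (c).

For (d), shrink $U$ so that $\psi$ maps it into the neighbourhood over which $X'$ is defined, and so that all the algebras $A_p$ of $RBG$ are pure. Send $g_\gamma$ to $\psi(g_\gamma)$. We define the pullback $\Psi_p^j$ of the degree $-j$ component of $\xi'_{0\dots p}$ by induction on $p$, and for fixed $p$ by induction on $j$.

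The differential of that component involves only generators already treated. Its pullback is a normalized cocycle in $(A_p\otimes(E'_p)^j)^G$. Being normalized, it is killed by the augmentation. By purity it equals $d\theta$ with $\theta$ invariant, and we put $\Psi_p^j=P\theta$. ∎

**(2.8) Proof of Theorem 2.3(b).** Suppose first that $G$ is not semisimple. Choose a central subgroup $C\cong\mathbf G_m$, and put $\bar G=G/C$. Theorem 1.5 gives a quasi-logarithm $\bar\phi$ on $\bar G$ and an element $\bar f\in\Sigma(k[\bar G])$ such that $\bar\phi$ cuts out the reduced point $e$ in $\{\bar f\ne0\}$. Since $G$ is reductive, the coordinate of $C$ extends to an invariant function $c$ on $G$. Consider
$$\phi=(\bar\phi,\ \bar fc-1):\ G\longrightarrow{\rm Lie}\,\bar G\oplus k.$$

On the zero scheme of $\phi$ the function $\bar f$ is invertible, so this scheme lies in $C$. There $\bar f=1$, and the remaining equation is $c=1$. Hence the zero scheme is the reduced point $e$. It follows that $d_e\phi$ identifies the target with $\mathfrak g$, and that $K(k[G],\phi)$ is a resolution of $k$. It is pure because $G$ is reductive. Proposition 2.5.2 now gives a minimal resolution over $U=G$.

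Now let $G\ne1$ be semisimple. We claim that some $s\ne e$ has a centralizer which fixes no nonzero vector of $\mathfrak g$. If the centre is nontrivial, take $s$ central. Otherwise $G$ is a product of simple adjoint groups, and it is enough to treat one factor.

For $PGL(r)$, take $s={\rm diag}(1,\omega,\dots,\omega^{r-1})$ with $\omega$ a primitive $r$th root of unity. Its centralizer contains the diagonal torus and a cyclic permutation matrix, and these have no common nonzero fixed vector.

In every other type, some simple root $\alpha_i$ occurs in the highest root with coefficient $m\ge2$. Choose $s$ in a maximal torus $T$ so that $\alpha_i(s)$ is a primitive $m$th root of unity and $\alpha_j(s)=1$ for $j\ne i$. The centralizer contains $T$ and the root subgroups of the highest root and of the $\alpha_j$, $j\ne i$. A fixed vector lies in ${\rm Lie}\,T$ and is killed by all these roots, so it is zero. This proves the claim.

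Let $X$ be a cellular resolution over $U=G$. On the slice, the degree 0 component of $F_2$ is an equivariant map $G\to E_2^1$ which vanishes only at $e$. If $\dim E_2^1=\dim\mathfrak g$, then $E_2^1\cong\mathfrak g$ by (2.6.1), and the map must also vanish at $s$. This is a contradiction, so $\dim E_2^1>\dim\mathfrak g$. By (2.6.1) again, the kernel of $E_2^1\to E_2^2$ has dimension $\dim\mathfrak g$. Therefore $E_2^2\ne0$. ∎

## §3. Application to local systems.

**(3.1) The moduli space.** Let $G$ be any algebraic group and $X=RBG$ the resolution of Theorem 2.2(a). Let $S$ be a finite connected simplicial set with base vertex $x_0$ and with $n_p$ nondegenerate $p$-simplices. As in [Ka, 2.2], put
$$R\mathcal{LS}_G(S,x_0)=X(S)\big/G^{S_0\setminus\{x_0\}}.$$

Choose a maximal tree $\Theta\subset S$. Every connection is made trivial on $\Theta$ by a unique element of $G^{S_0\setminus\{x_0\}}$. So the quotient exists, and is the slice of $X(S)$ on which $g_\gamma=e$ for $\gamma\in\Theta$. The group $G$ acts on it.

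**(3.2) Theorem.** *(a) $R\mathcal{LS}_G(S,x_0)$ is a dg-manifold whose underlying scheme is open in $G^{n_1-n_0+1}$. It has exactly $n_p\dim G$ generators of degree $1-p$ for each $p\ge2$. Its classical truncation is ${\rm Hom}(\pi_1(S,x_0),G)$.*

*(b) Its tangent complex at a local system $\mathcal E$ is isomorphic to the complex of normalized cochains*
$$C^1(S,\Theta;{\rm ad}\,\mathcal E)\to C^2(S;{\rm ad}\,\mathcal E)\to C^3(S;{\rm ad}\,\mathcal E)\to\cdots,$$
*with the first term in degree 0.*

*(c) The stack $[R\mathcal{LS}_G(S,x_0)/G]$ is the derived mapping stack ${\rm Map}(S,[{\rm pt}/G])$ of [TV].*

*Proof:* (a) This follows from the description of the slice. The equations $\phi(u_\sigma)=0$ are equivalent to $u_\sigma=e$, because $\phi$ cuts out the reduced point $e$ in $U$.

(b) Let $p\ge3$. For degree reasons, the linear part of $F_p$ at the trivial connection has the form $\sum_ia_i\,\xi_{0\dots\hat\imath\dots p}$ with $a_i\in{\rm End}\,\mathfrak g$. Condition (2.5.1) gives $a_0=1$. Vanishing under the $i$th degeneracy gives $a_i+a_{i+1}=0$. By gauge equivariance, the linear part at any flat connection is therefore
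$${\rm Ad}(g_{01})^{-1}\xi_{1\dots p}+\sum_{i=1}^p(-1)^i\,\xi_{0\dots\hat\imath\dots p}.$$
For $p=2$ the same formula results from differentiating $\phi(g_{02}^{-1}g_{12}g_{01})$, with tangent vectors written as $g_{ij}(1+\varepsilon\xi_{ij})$. This is the coboundary with coefficients in ${\rm ad}\,\mathcal E$. The slice imposes $\xi_\gamma=0$ on $\Theta$.

(c) For any finite $S$, let $\mathcal F(S)$ be the derived stack $[X(S)/G^{S_0}]$. The functor $\mathcal F$ takes disjoint unions to products. Suppose that $S$ is obtained from $S'$ by attaching an $n$-simplex, $n\ge1$. Then
$$X(S)=X(S')\times_{X(\partial\Delta[n])}X_n.$$
This is a derived fibre product, since $X_n\to X(\partial\Delta[n])$ is smooth. The same holds for $\mathcal F$, because $\Delta[n]$ and its boundary have the same vertices.

As $X$ is a resolution, the natural maps $[{\rm pt}/G]\to\mathcal F(\Delta[n])$ are equivalences. We obtain a natural map
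$$\mathcal F(S)\longrightarrow\underset{\Delta[n]\to S}{\rm holim}\ \mathcal F(\Delta[n])\simeq{\rm Map}(S,[{\rm pt}/G]).$$
It is an equivalence for simplices, and both sides turn cell attachments into derived fibre products. By induction on the dimension and on the number of simplices, it is an equivalence for every finite $S$. ∎
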